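\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hecke recurrent measures of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the unit tangent bundle of any congruence surface over $\Q$, we construct probability measures that are invariant under the geodesic flow and Hecke recurrent at every good prime, but are carried by a set of Hausdorff dimension one and give no mass to closed geodesics. This disproves the conjecture that invariance and recurrence at all primes characterize Haar measure. It also shows that the entropy hypothesis in Lindenstrauss' measure classification theorem cannot be removed, even if closed geodesics are allowed as exceptions. The examples are dense among all invariant measures, and their recurrence can be prescribed along arbitrary non-compact closed subgroups of the groups $\SL_2(\Q_p)$.
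\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Hecke recurrence, measure rigidity, geodesic flow\\
Math Subject Classification 2020: 37A17, 37A44, 11F06}

\section{Recurrence at all primes does not characterize Haar measure}

Let $B$ be an indefinite quaternion algebra over $\Q$, possibly $M_2(\Q)$, and let $\GG$ be its group of elements of norm one. Identify $\GG(\R)$ with $\SL_2(\R)$ and put
\[
G=\PSL_2(\R),\qquad L=\GG(\mathbb{A}_f),\qquad Y=\GG(\Q)\backslash (G\times L),
\]
where $\mathbb{A}_f$ denotes the finite adeles. The group $A$ of all $a_s=\diag(e^{s/2},e^{-s/2})$ and the group $L$ act on $Y$ from the right, and the two actions commute. By strong approximation, $\GG(\Q)$ is dense in $L$. So a compact open subgroup $K<L$ gives a proper map
\[
\pi_K: Y\to X_K=Y/K=\Gamma_K\backslash G,\qquad \Gamma_K=\GG(\Q)\cap K,
\]
and $A$ acts on $X_K$ as the geodesic flow of a congruence surface. For any of these spaces, $\M(\cdot)$ is the set of $A$-invariant probability measures with the weak$^{\ast}$ topology. It is a Polish space.

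Fix a compact open subgroup $K_0$ and write $X=X_{K_0}$ and $\pi=\pi_{K_0}$. Call a prime $p$ {\em good} if $L_p=\GG(\Q_p)$ can be identified with $\SL_2(\Q_p)$ so that $K_0=K_0^p\times \SL_2(\Z_p)$. Here and below, an upper index $p$ refers to the component away from $p$. All but finitely many primes are good, and for $X=\PSL_2(\Z)\backslash G$ all primes are. For $l\in L_p$, let $\|l\|$ be the largest $p$-adic absolute value of an entry. This norm is submultiplicative, and $\|l^{-1}\|=\|l\|$.

Following~\cite{L06}, a measure $\mu$ on $X$ is {\em Hecke $p$-recurrent} if for every Borel set $E\subseteq X$ and $\mu$-almost every $\pi(y)\in E$, the set $\{l\in L_p:\pi(yl)\in E\}$ is unbounded. This uses only the vertices at even distance in the Hecke tree, so it implies recurrence with respect to the whole tree. We measure the frequency of returns by the operators
\[
S_{p,n}f(\pi(y))=\sum_{l\in L_p/\SL_2(\Z_p),\ \|l\|\leq p^n} f(\pi(yl)).
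\]

\begin{theorem}\label{thm1}
There is a dense set of measures $\mu\in\M(X)$ with the following properties.
\begin{itemize}
\item[(i)] $\mu$ is Hecke $p$-recurrent for every good prime $p$.
\item[(ii)] $\mu$ is carried by a Borel set of Hausdorff dimension $1$.
\item[(iii)] Every periodic $A$-orbit has measure zero, and almost every ergodic component of $\mu$ has zero entropy.
\end{itemize}
Given any positive function $\psi(n)=o(n)$, we can further arrange that for each good $p$ there are infinitely many $n$ with
\begin{equation}\label{eq:rate}
\int S_{p,n}f\,d\mu\ \geq\ \psi(n)\int f\,d\mu\qquad\text{for all Borel functions } f\geq 0.
\end{equation}
\end{theorem}

Since $X$ has dimension three, these measures are singular to Haar measure.

Theorem~\ref{thm1} concerns the hypotheses of the following result of Lindenstrauss~\cite{L06}: {\em if $\mu\in\M(X)$ is Hecke $p$-recurrent for one good prime, and almost all of its ergodic components have positive entropy, then $\mu$ is Haar measure.} Together with the entropy bound of Bourgain and Lindenstrauss~\cite{BoL}, this proves arithmetic quantum unique ergodicity for compact congruence surfaces. Without the entropy hypothesis there are obvious exceptions, namely the closed geodesics whose quadratic field splits at $p$. None of them is recurrent at all primes. It has been conjectured that invariance and recurrence at all primes force Haar measure; see the introductory discussion of Lindenstrauss' theorem by Einsiedler and Ward~\cite{EW}. The corresponding statement for invariance under the full adelic diagonal group is true without any entropy assumption~\cite{Lad}.

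Theorem~\ref{thm1} disproves the conjecture. It also shows that, for a single prime, mixtures of Haar measure and periodic measures do not exhaust the recurrent invariant measures. We know of no earlier example beyond such mixtures. The extensions of Lindenstrauss' theorem in~\cite{EL} assume positive entropy, and so do the recent equidistribution theorems for Hecke neighbours of Aka and Gonen Cohen~\cite{AG}; a survey is~\cite{L21}. For quantum limits, recurrence is derived in~\cite[\S~8]{L06} from an inequality of type \eqref{eq:rate} with linear $\psi$. Our examples reach any sublinear rate along a subsequence.

The directions in which the returns occur can be prescribed. For a closed subgroup $H<L_p$, a measure on $Y$ is {\em $H$-recurrent} if for every Borel set $E$ and almost every $y\in E$, the set $\{h\in H: yh\in E\}$ is unbounded.

\begin{theorem}\label{thm2}
For each good prime $p$, let $H_p$ be a non-compact closed subgroup of $\SL_2(\Q_p)$. Then there is a dense set of $\mu\in\M(X)$ which satisfy {\rm (i)--(iii)} and have a lift $\tilde\mu\in\M(Y)$ that is $H_p$-recurrent for every good $p$.
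\end{theorem}

The case of unipotent $H_p$ should be compared with a theorem of Host~\cite{Ho}, which motivated the use of recurrence in this subject~\cite[\S~4]{L05}. For coprime $m,p\geq 2$, it says that Lebesgue measure is the only $\times m$-invariant probability measure on $\R/\Z$ that is recurrent under the translations by $\Z[1/p]/\Z$. No entropy is assumed there. By Theorem~\ref{thm2}, the analogous statement for $\SL_2$ is false.

The conjecture does not assume ergodicity, and we do not claim it for the measures above. In \S~\ref{s3} we explain why, for ergodic measures, recurrence at a fixed prime leads to the open classification problem for higher rank actions. If the prime may vary, ergodic examples exist.

\begin{theorem}\label{thm3}
On $X=\PSL_2(\Z)\backslash G$ there is an ergodic, non-periodic $\mu\in\M(X)$ carried by a set of Hausdorff dimension $1$, with the following property. For infinitely many primes $p$, the Hecke correspondence $\Gamma_0(p)\backslash G$ carries an $A$-invariant probability measure whose two projections to $X$ both equal $\mu$. Consequently, for every Borel set $E$, almost every $x\in E$ has Hecke translates of arbitrarily large squarefree degree in $E$.
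\end{theorem}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

\subsection{Outline}
The group $L$ acts on $\M(Y)$ by homeomorphisms. We write $\nu l$ for the image of $\nu$ under $y\mapsto yl$. In \S~\ref{s22} we show that every open set of measures returns to itself under arbitrarily large elements of $H_p$. The returns come from the classical fact that the $p$-units of a real quadratic field preserve its closed geodesics; compare~\cite{AS}. In \S~\ref{s23} we let the primes take turns, select returns $h_1,h_2,\ldots$ of rapidly increasing size, and average over their products. The required properties are checked in \S~\ref{s24} and \S~\ref{s25}.

The averaging step is a version of the argument of Glimm~\cite{Gl} and Effros~\cite{Ef}. Density of periodic measures was used in a related way by Badea and Grivaux~\cite{BG}, to disprove a conjecture of Furstenberg on the circle.

\subsection{Closed geodesics and their returns}\label{s22}
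Write
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad v(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
Let $\Gamma<G$ be a lattice and let $\gamma\in\Gamma$ be hyperbolic. Choose $g$ with $g^{-1}\gamma g=a_\ell$, $\ell>0$, and let $m_\gamma$ be the invariant probability measure on the periodic orbit $\Gamma gA$. It does not change if $\gamma$ is replaced by a $\Gamma$-conjugate or a positive power.

The measures $m_\gamma$ are dense in $\M(\Gamma\backslash G)$. This is due to Sigmund~\cite{Si} for compact surfaces and to Coud\`ene and Schapira~\cite{CS} for non-compact ones. Lattices with torsion are covered by passing to a torsion-free subgroup of finite index. We need to impose a congruence condition on $\gamma$.

\begin{lemma}\label{coset}
Let $\Delta<\Gamma$ have finite index and let $\delta\in\Gamma$. The measures $m_\gamma$ with hyperbolic $\gamma\in\Delta\delta$ are dense in $\M(\Gamma\backslash G)$.
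\end{lemma}

\begin{proof}
It suffices to approximate a given $m_{\gamma_0}$. After taking a power and conjugating $\Gamma$, we have $\gamma_0=a_\ell\in\Delta$. Since $\Delta$ fixes no boundary point, we can change $\delta$ within $\Delta\delta$ so that $\delta(\infty)\neq 0$. Thus $\delta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a\neq0$.

The element $\gamma_N=\gamma_0^N\delta\in\Delta\delta$ has trace $e^{N\ell/2}a+e^{-N\ell/2}d$. For large $N$ it is therefore hyperbolic, of length $\ell_N=N\ell+O(1)$. Its fixed points solve
\[
cz^2+(d-e^{N\ell}a)z-e^{N\ell}b=0.
\]
The repelling one, $x_N$, tends to $-b/a$. The attracting one is $x_N+1/y_N$ with $y_N=O(e^{-N\ell})$, where $y_N=0$ if $c=0$. Hence $g_N=u(x_N)v(y_N)$ satisfies $g_N^{-1}\gamma_Ng_N=a_{\ell_N}$. Now
\[
g_Na_s=a_s\,u(e^{-s}x_N)\,v(e^sy_N),
\]
and the last two factors tend to the identity uniformly for $\sqrt N\leq s\leq N\ell-\sqrt N$. These $s$ make up a proportion $1-o(1)$ of $[0,\ell_N]$. So $m_{\gamma_N}\to m_{\gamma_0}$.
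\end{proof}

We record two facts about $\M(Y)$. First, the functions in $C_c(Y)$ that are invariant under some compact open subgroup are uniformly dense in $C_c(Y)$. So for every non-empty open $W\subseteq\M(Y)$ and every sufficiently small $K$, there is a non-empty open $V\subseteq\M(X_K)$ such that
\begin{equation}\label{eq:nbhd}
\nu\in\M(Y),\quad \pi_K\nu\in V\qquad\Longrightarrow\qquad \nu\in W.
\end{equation}
Second, call $\nu\in\M(Y)$ {\em periodic} if $\pi_K\nu$ is carried by finitely many periodic orbits. This does not depend on $K$, because $X_{K'}\to X_K$ is a finite covering for $K'<K$. It follows that $\nu l$ is periodic whenever $\nu$ is. Every element of $\M(X_K)$ has a $K$-invariant lift in $\M(Y)$, so periodic measures are dense in $\M(Y)$ by \eqref{eq:nbhd}.

The next lemma reduces Theorem~\ref{thm2} to two kinds of abelian groups.

\begin{lemma}\label{groups}
Every non-compact closed subgroup $H<\SL_2(\Q_p)$ contains a conjugate of $U=u(\Q_p)$, or of a cyclic group $\langle\diag(\alpha,\alpha^{-1})\rangle$ with $|\alpha|_p>1$.
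\end{lemma}

\begin{proof}
If $|\tr h|_p>1$ for some $h\in H$, then $h$ has eigenvalues $\alpha^{\pm1}\in\Q_p$ with $|\alpha|_p>1$, and we are done. Otherwise every element of $H$ fixes a vertex of the Bruhat--Tits tree. A group with this property fixes a vertex or an end~\cite{Ti}, and the first case is excluded as $H$ is not compact.

After conjugation, $H$ thus consists of upper triangular matrices. They act as maps $z\mapsto\lambda z+\beta$ with $|\lambda|_p=1$, and $\beta$ is unbounded on $H$. If $\lambda=1$ throughout, the squares form an unbounded subset of $H\cap U$. If some element has $\lambda\neq1$, the commutators with it do. Finally, $\Q_p$ has no proper unbounded closed subgroup.
\end{proof}

\begin{lemma}\label{return}
Let $p$ be good, and let $H<L_p$ be conjugate to one of the two groups in Lemma~\ref{groups}. Let $W\subseteq\M(Y)$ be non-empty and open, and let $R>0$. Then there are $\nu\in W$ and $h\in H$ with $\|h\|>R$ and $\nu h\in W$. If $H$ is cyclic, we can have $\nu h^i\in W$ for all $i\in\Z$.
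\end{lemma}

\begin{proof}
The claim for $l^{-1}Hl$ and $Wl$ implies the claim for $H$ and $W$, so we may assume that $H$ is one of the two groups itself. Choose $K$ and $V$ as in \eqref{eq:nbhd}, with $K=K^p\times K_p$ and $K_p$ the principal congruence subgroup of level $p^m$, $m\geq1$.

Let $\Omega$ be the set of elements of $K_p$ that have two distinct eigenvalues in $\Q_p$, with eigenvectors of the form
\begin{align*}
&(1,x)^T,\ (x',1)^T,\quad x,x'\in p^m\Z_p, &&\text{if $H$ is cyclic},\\
&(\xi_1,1)^T,\ (\xi_2,1)^T,\quad |\xi_1|_p,|\xi_2|_p\geq p^m, &&\text{if } H=U.
\end{align*}
By Hensel's lemma $\Omega$ is open. It is not empty, because every split torus has non-central elements arbitrarily close to the identity. As $\Gamma_K$ is dense in $K$, there is a coset of a finite index subgroup of $\Gamma_K$ whose $p$-components all lie in $\Omega$. Lemma~\ref{coset} provides a hyperbolic $\gamma\in\Gamma_K$ with $\gamma_p\in\Omega$ and $m_\gamma\in V$. Let $g^{-1}\gamma g=a_\ell$, $\ell>0$.

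The trace of $\gamma$ is an integer of absolute value greater than $2$, so $F=\Q(\gamma)\subset B$ is a real quadratic field. Since $\gamma_p\in\Omega$, the prime $p$ splits in $F$, say as $\mathfrak p\bar{\mathfrak p}$. Let $\varpi$ generate a positive power of $\mathfrak p$, and put $\tau=\varpi/\bar\varpi\in\GG(\Q)$. This is a unit away from $p$, so after passing to a power we have $\tau^p\in K^p$. Its component $t=\tau_p$ has the same eigenvectors as $\gamma_p$, with eigenvalues $\lambda^{\pm1}$. Inverting $\tau$ if necessary, we assume that $|\lambda|_p>1$ and that $\lambda$ belongs to the first eigenvector. Moreover $g^{-1}\tau g\in A$, because $\tau$ commutes with $\gamma$.

Let $y=[g,1]\in Y$ be the class of $(g,1)$. Multiplying on the left by $\tau^{-i}$, we find
\[
yt^i=[\tau^{-i}g,(\tau^p)^{-i}]\in yAK,\qquad i\in\Z.
\]
So all the orbits $yt^iA$ project to the periodic orbit that carries $m_\gamma$. The orbit $yA$ is relatively compact. Let $\nu_0\in\M(Y)$ be a limit point of the uniform measures on $\{ya_s:0\leq s\leq T\}$ as $T\to\infty$. Then $\pi_K(\nu_0t^i)=m_\gamma$ for every $i$, and \eqref{eq:nbhd} gives
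\begin{equation}\label{eq:key}
\nu_0t^ik\in W\qquad\text{for all } i\in\Z,\ k\in K_p.
\end{equation}
It remains to replace the powers of $t$ by elements of $H$.

\smallskip
Case 1: $H=\langle\diag(\alpha,\alpha^{-1})\rangle$. The matrix $k$ with columns $(1,x)^T$ and $(1-xx')^{-1}(x',1)^T$ lies in $K_p$, and $k^{-1}tk=\diag(\lambda,\lambda^{-1})$. Choose positive integers $r,r'$ with $|\lambda^r|_p=|\alpha^{r'}|_p$. Multiplying both by a suitable integer, we achieve $\lambda^{-r}\alpha^{r'}\equiv1\pmod{p^m}$ and $|\alpha^{r'}|_p>R$. Then
\[
h=\diag(\alpha,\alpha^{-1})^{r'}=k^{-1}t^rk\,k'
\]
with a diagonal $k'\in K_p$. For $\nu=\nu_0k$ and all $i\in\Z$, we get $\nu h^i=\nu_0t^{ri}k(k')^i\in W$ from \eqref{eq:key}.

\smallskip
Case 2: $H=U$. Here
\[
t^r=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\frac1{\xi_1-\xi_2}\begin{pmatrix}\lambda^r\xi_1-\lambda^{-r}\xi_2&-(\lambda^r-\lambda^{-r})\xi_1\xi_2\\ \lambda^r-\lambda^{-r}&\lambda^{-r}\xi_1-\lambda^r\xi_2\end{pmatrix}.
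\]
As $r\to\infty$, we have $|b|_p\to\infty$, while $(d-1)/b\to1/\xi_1$ and $(a-1)/b\to-1/\xi_2$. Both limits lie in the open set $p^m\Z_p$. So for large $r$, the matrices $k_1=v((d-1)/b)$ and $k_2=v((a-1)/b)$ lie in $K_p$, and $h=u(b)$ has norm greater than $R$. From $ad-bc=1$ we get $t^r=k_1hk_2$. By \eqref{eq:key}, both $\nu=\nu_0k_1$ and $\nu h=\nu_0t^rk_2^{-1}$ belong to $W$.
\end{proof}

\subsection{Construction of $\mu$}\label{s23}
For Theorem~\ref{thm2}, replace each $H_p$ by the abelian subgroup supplied by Lemma~\ref{groups}. For Theorem~\ref{thm1}, take $H_p=\langle\diag(p^{-1},p)\rangle$. In both cases the groups $H_p$ together generate an abelian subgroup of $L$.

Let $p_1,p_2,\ldots$ be a sequence of good primes in which each good prime occurs infinitely often. Fix a complete metric on $\M(Y)$. Let $V_0\subseteq\M(X)$ be any non-empty open set defined by finitely many inequalities $|\int f\,d\eta-c|<\varepsilon$ with $f\in C_c(X)$, and put $W_0=\{\nu\in\M(Y):\pi\nu\in V_0\}$. Give $X$ the metric induced by a left-invariant Riemannian metric on $G$. Call a subset of $X$ {\em $j$-thin} if it is a finite union of open balls $B_i$ with
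\[
\sum_i(\diam B_i)^{1+1/j}<2^{-j}.
\]
Any finite union of periodic orbits lies in a $j$-thin set.

For $j\geq1$ we choose $h_j\in H_{p_j}$, an even integer $D_j\geq2$, a non-empty open set $W_j\subseteq\M(Y)$ and a $j$-thin set $E_j$. With
\[
F_j=\{h_1^{i_1}\cdots h_j^{i_j}:\ 0\leq i_r<D_r \text{ for } 1\leq r\leq j\},
\]
we require
\begin{align}
&\|h_j\|>j\max\{1,\|h_1\|,\ldots,\|h_{j-1}\|\},\label{eq:a}\\
&\overline{W_j}\,h_j^i\subseteq W_{j-1}\quad\text{for } 0\leq i<D_j,\label{eq:b}\\
&\diam(W_jl)<2^{-j}\quad\text{for } l\in F_j,\label{eq:c}\\
&\pi(\nu l)(E_j)>1-2^{-j}\quad\text{for } \nu\in W_j,\ l\in F_j.\label{eq:d}
\end{align}

To carry out step $j$, apply Lemma~\ref{return} to $W_{j-1}$ and obtain $h_j$ with \eqref{eq:a}. For Theorem~\ref{thm2}, put $D_j=2$. For Theorem~\ref{thm1}, write $\|h_j\|=p_j^{n_j}$ and use $\psi(n)=o(n)$ to find an even $D_j$ with
\begin{equation}\label{eq:D}
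D_j\geq\psi(n_jD_j).
\end{equation}
In either case, Lemma~\ref{return} shows that the open set $W'=\bigcap_{0\leq i<D_j}W_{j-1}h_j^{-i}$ is not empty. Pick a periodic $\nu'\in W'$. The measures $\pi(\nu'l)$, $l\in F_j$, are carried by finitely many periodic orbits, and we cover these by a $j$-thin set $E_j$. The mass of an open set is lower semicontinuous in the measure. Hence a small enough ball $W_j$ around $\nu'$ satisfies \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d}.

Now let $\Sigma=\prod_j\{0,\ldots,D_j-1\}$, with the product $P$ of the uniform measures. For $\omega\in\Sigma$, put $l_j(\omega)=h_j^{\omega_j}\cdots h_1^{\omega_1}$. By \eqref{eq:b},
\[
\overline{W_j}\,l_j(\omega)\subseteq W_{j-1}l_{j-1}(\omega).
\]
By \eqref{eq:c} and completeness, the sets $W_jl_j(\omega)$ have exactly one common point $\nu_\omega$, and it depends continuously on $\omega$. If $\omega$ and $\omega'$ differ only in the $j$-th digit, commutativity gives $l_r(\omega')=l_r(\omega)h_j^{\omega_j'-\omega_j}$ for all $r\geq j$. Therefore
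\begin{equation}\label{eq:digit}
\nu_{\omega'}=\nu_\omega h_j^{\omega_j'-\omega_j}.
\end{equation}
Our measures are
\[
\tilde\mu=\int_\Sigma\nu_\omega\,dP(\omega)\in\M(Y),\qquad \mu=\pi\tilde\mu\in\M(X).
\]
Every $\pi\nu_\omega$ lies in $V_0$, and hence so does $\mu$. This accounts for the density statements.

\subsection{Proof of recurrence and of \eqref{eq:rate}}\label{s24}
Fix a good prime $p$, and let $H'$ be the countable group generated by the $h_j$ with $p_j=p$. Suppose that $\tilde\mu$ is not $H_p$-recurrent. Then there are $R>0$ and a Borel set $E\subseteq Y$ with $\tilde\mu(E)>0$ such that
\begin{equation}\label{eq:wander}
E\cap Eh=\emptyset\qquad\text{for all } h\in H' \text{ with } \|h\|>R.
\end{equation}
Equip $\Sigma\times Y$ with the probability measure $\int\delta_\omega\otimes\nu_\omega\,dP(\omega)$. For each $j$, define
\[
\sigma_j(\omega,y)=\bigl(\omega',\,yh_j^{\omega_j'-\omega_j}\bigr),
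\]
where $\omega'$ arises from $\omega$ by exchanging the values $2i$ and $2i+1$ of the $j$-th digit, for every $i$. By \eqref{eq:digit}, each $\sigma_j$ preserves the measure.

The infinitely many sets $\sigma_j^{-1}(\Sigma\times E)$ with $p_j=p$ and $j>R$ all have measure $\tilde\mu(E)$. So two of them intersect, say those with indices $i<j$. This gives $y\in Y$ and signs $e,e'$ with $yh_i^{e}\in E$ and $yh_j^{e'}\in E$. But by \eqref{eq:a},
\[
\|h_i^{-e}h_j^{e'}\|\geq\|h_j\|/\|h_i\|>j>R,
\]
which contradicts \eqref{eq:wander}. Thus $\tilde\mu$ is $H_p$-recurrent. Applying this to preimages of Borel subsets of $X$ proves (i).

In the setting of Theorem~\ref{thm1}, take $j$ with $p_j=p$ and put $n=n_jD_j$. For fixed $\omega$, the elements $h_j^{i-\omega_j}$ with $0\leq i<D_j$ have norm at most $p^n$ and are distinct modulo $\SL_2(\Z_p)$. Let $\omega[i]$ be $\omega$ with its $j$-th digit replaced by $i$. For $f\geq0$, identity \eqref{eq:digit} yields
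\[
\int (S_{p,n}f)\circ\pi\,d\nu_\omega\ \geq\ \sum_{i=0}^{D_j-1}\int f\circ\pi\,d\nu_{\omega[i]}.
\]
Integration over $\omega$ gives $\int S_{p,n}f\,d\mu\geq D_j\int f\,d\mu$. Now \eqref{eq:D} implies \eqref{eq:rate}, and these $n$ tend to infinity by \eqref{eq:a}.

\subsection{Proof of (ii) and (iii)}\label{s25}
By \eqref{eq:d} we have $\mu(E_j)\geq1-2^{-j}$. The Borel--Cantelli lemma shows that $\mu$ is carried by $\bigcup_r\bigcap_{j\geq r}E_j$. Since $E_j$ is $j$-thin, this set has $s$-dimensional Hausdorff measure zero for every $s>1$. By invariance and Fubini's theorem, it meets some $A$-orbit in a set of positive length. This proves (ii).

Let $C=\pi([g,1]A)$ be a periodic orbit, where $g^{-1}\gamma g\in A$ for a hyperbolic $\gamma\in\Gamma_{K_0}$. Choose a good prime $p$ that is inert in $F=\Q(\gamma)$. Suppose that $\pi([ga,1]l)\in C$ for some $a\in A$ and $l\in L_p$. Then there is $\beta\in\GG(\Q)$ with $\beta g\in gA$ and $\beta l\in K_0$. The first condition implies that $\beta$ commutes with $\gamma$, so $\beta\in F$. The elements of norm one in the field $F\otimes\Q_p$ form a compact group. Hence $l\in\beta_p^{-1}\SL_2(\Z_p)$ stays in a bounded set. So no point of $C$ has unbounded returns to $C$, and (i) forces $\mu(C)=0$.

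Finally, recurrence passes to the restriction of $\mu$ to any Borel set. If the ergodic components of positive entropy had positive total mass, their normalized average would be Haar measure, by the theorem of Lindenstrauss quoted in \S~1. This is incompatible with (ii). Theorems~\ref{thm1} and~\ref{thm2} are proved.

\section{Proof of Theorem~\ref{thm3} and concluding remarks}\label{s3}

We identify rational matrices of positive determinant with their images in $G$. For squarefree $N$, put $Z_N=\Gamma_0(N)\backslash G$, so that $Z_1=X$. We use the following standard facts from~\cite{AL} and~\cite[\S~4.5]{Mi}.

For $Q\mid N$, any integer matrix $w_Q=\left(\begin{smallmatrix}Qa&b\\Nc&Qd\end{smallmatrix}\right)$ of determinant $Q$, with $a,b,c,d\in\Z$, normalizes $\Gamma_0(N)$. The induced maps of $Z_N$ depend only on $Q$ and commute with $A$. They form a finite group $\mathcal W_N$, the direct product of the groups $\{1,w_p\}$ for $p\mid N$. If $Q\mid N\mid N'$, the projection $Z_{N'}\to Z_N$ commutes with $w_Q$. For a prime $p\nmid N$, the integer matrices of determinant $p$ whose lower left entry is divisible by $N$ form a single double coset of $\Gamma_0(N)$.

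Let $f_1,f_2,\ldots$ be uniformly dense in $C_c(X)$, and let $C_1,C_2,\ldots$ be the periodic orbits in $X$. Let $\mathcal O_j$ be the set of $\mu\in\M(X)$ such that
\begin{itemize}
\item[(a)] for some $T\geq j$ and all $i\leq j$,
\[
\int\left|\frac1T\int_0^Tf_i(xa_s)\,ds-\int f_i\,d\mu\right|d\mu(x)<\frac1j;
\]
\item[(b)] $\mu(C_i)<1/j$ for all $i\leq j$;
\item[(c)] $\mu(E)>1-2^{-j}$ for some $j$-thin set $E$.
\end{itemize}
Each $\mathcal O_j$ is open. A measure in $\bigcap_j\mathcal O_j$ is ergodic by (a) and the mean ergodic theorem. It is non-periodic by (b), and it is carried by a set of dimension $1$ by (c), as in \S~\ref{s25}.

\begin{lemma}\label{step}
Let $\eta\in\M(Z_N)$ be $\mathcal W_N$-invariant, with projection $\mu$ to $X$, and let $j\geq1$. Then there are a prime $p\nmid N$ and a $\mathcal W_{Np}$-invariant $\eta'\in\M(Z_{Np})$ whose projection to $X$ lies in $\mathcal O_j$ and in any prescribed neighbourhood of $\mu$.
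\end{lemma}

\begin{proof}
Choose a hyperbolic $\gamma\in\Gamma_0(N)$ with $m_\gamma$ close to $\eta$. Since $\M(Z_N)$ has no isolated points, we may exclude the finitely many periodic measures that have a $\mathcal W_N$-translate lying over one of $C_1,\ldots,C_j$. Let $\bar m$ be the average of the measures $wm_\gamma$, $w\in\mathcal W_N$.

Each $wm_\gamma$ is close to $w\eta=\eta$. So the projection of $\bar m$ to $X$ is an average of periodic orbit measures, all close to $\mu$. We make them so close that the projection lies in the prescribed neighbourhood, and that their integrals of each $f_i$, $i\leq j$, differ from one another by less than $1/(2j)$. Then (a) holds for large $T$. Conditions (b) and (c) hold as well. It remains to lift $\bar m$.

The binary form $\det(x+y\gamma)=x^2+(\tr\gamma)xy+y^2$ is primitive and indefinite, with non-square discriminant. Such a form represents infinitely many primes~\cite{We}. Choose $\tau=x+y\gamma$ of prime determinant $p\nmid N$, and let $w_p$ be taken at level $Np$. By the double coset property, $\tau=\alpha w_p\beta$ with $\alpha,\beta\in\Gamma_0(N)$. Since $\tau$ commutes with $\gamma$, the element $\gamma'=\beta\gamma\beta^{-1}$ satisfies
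\[
w_p\gamma'w_p^{-1}=\alpha^{-1}\gamma\alpha.
\]
Let $m'\in\M(Z_{Np})$ be the periodic measure of a positive power of $\gamma'$ that lies in $\Gamma_0(Np)$. Then $m'$ and $w_pm'$ both project to $m_\gamma$ on $Z_N$. So the average $\eta'$ of $m'$ over $\mathcal W_{Np}$ projects to $\bar m$.
\end{proof}

Start with $N_0=1$ and any $\eta_0\in\M(X)$. Lemma~\ref{step} produces levels $N_j=p_1\cdots p_j$ and $\mathcal W_{N_j}$-invariant measures $\eta_j$ with projections $\mu_j\in\mathcal O_j$. In a complete metric $d$ on $\M(X)$, we arrange
\[
d(\mu_j,\mu_{j-1})<2^{-j}\min\bigl(\{1\}\cup\{d(\mu_i,\M(X)\setminus\mathcal O_i):1\leq i<j\}\bigr).
\]
Then $\mu_j$ converges to a measure $\mu\in\bigcap_i\mathcal O_i$.

Fix $p=p_i$. For $j\geq i$, the projection of $\eta_j$ to $Z_p$ is $w_p$-invariant and lies over $\mu_j$. These projections form a tight family, because $Z_p\to X$ is proper. A limit point is invariant under $A$ and $w_p$, and lies over $\mu$. The two maps of the Hecke correspondence $Z_p$ to $X$ differ by $w_p$, so both send this limit to $\mu$.

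For the last assertion, let $\mu(E)>0$. By what we have just shown, for each $i$ the set of points with a Hecke translate of degree $p_i$ in $E$ has measure at least $\mu(E)$. Two such sets with arbitrarily large indices $i\neq j$ must intersect. Then two points of $E$ are Hecke translates of each other of degree $p_ip_j$. So no set of positive measure is free of returns of large squarefree degree. This completes the proof of Theorem~\ref{thm3}.

\medskip
We now explain why the prime varies in Theorem~\ref{thm3}. Return to a general $X$, and suppose that $\mu\in\M(X)$ is ergodic and Hecke $p$-recurrent. Let $\nu$ be an ergodic lift of $\mu$ to $Y/K_0^p$. The countably many measures $\pi(\nu l)$, $l\in L_p/\SL_2(\Z_p)$, are ergodic. Each of them either equals $\mu$ or gives measure zero to the set of $\mu$-generic points. Recurrence to this set shows that $\pi(\nu l)=\mu$ for an unbounded set of $l$. Any two ergodic lifts of $\mu$ have the same $\SL_2(\Z_p)$-average, so by uniqueness of the ergodic decomposition they differ by an element of $\SL_2(\Z_p)$. Hence the stabilizer of $\nu$ in $L_p$ is not compact. For ergodic measures, recurrence at a fixed prime thus implies invariance of a lift under one of the groups in Lemma~\ref{groups}. In the cyclic case this is the setting of the conjectures of Furstenberg type for higher rank actions, surveyed in~\cite{L21}. Our results do not decide those conjectures.

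We leave two questions open. We do not know whether \eqref{eq:rate} with a linear function $\psi$, at all good primes, forces Haar measure. We also do not know whether the measures of Theorem~\ref{thm1} can have compact support on the modular surface.

\end{document}
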